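# Polyhedral renormings with many extreme points: the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every polyhedral Banach space, of any density, has an equivalent polyhedral norm whose unit ball is the closed convex hull of its strongly exposed points. The construction preserves (V)- and (VI)-polyhedrality. We also show that every polyhedral norm on an infinite-dimensional Banach space can be approximated by polyhedral norms with a Cantor set of strongly exposed points, and that the unit ball of a polyhedral $L_1$-predual has only finitely many extreme points. This answers three problems of De Bernardi.

## 1. Introduction

All spaces are real Banach spaces. A space $X$ is *polyhedral* if the unit ball of each finite-dimensional subspace is a polytope. Write $D(x)=\{f\in B_{X^*}:f(x)=\|x\|\}$. We use the following stronger properties from [FV]:

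- **(IV)** $f(x)<1$ whenever $x\in S_X$ and $f$ is a $w^*$-cluster point of $\operatorname{ext}B_{X^*}$.
- **(V)** $\sup\{f(x):f\in\operatorname{ext}B_{X^*}\setminus D(x)\}<1$ for every $x\in S_X$.
- **(VI)** Every $x\in S_X$ has a neighbourhood $U$ such that $[x,x']\subset S_X$ for all $x'\in U\cap S_X$.

One has (IV) ⇒ (V) ⇒ (VI) ⇒ polyhedral.

We say that a norm has **property (G)** if its unit ball is the closed convex hull of its strongly exposed points. A norm on $X$ is *$C$-equivalent* to the original one if, after rescaling, its unit ball lies between $B_X$ and $CB_X$. For polyhedral $X$, we write $\mathcal B_0(X)$ for the minimal boundary, recalled in Section 2.

### Previous results

Lindenstrauss [L2] asked whether the ball of an infinite-dimensional polyhedral space can be the closed convex hull of its extreme points. De Bernardi [DB1] found such a norm on $c_0$, and further examples appear in [ABC]. The best general result we know is the following.

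**Theorem (De Bernardi [DB2]).** *Let $E$ be an infinite-dimensional polyhedral space such that*
$$\sup\{f(x):f\in\mathcal B_0(E)\setminus D(x)\}<1\quad\text{at every Fréchet smooth point }x\in S_E. \tag{$**$}$$
*Then, for each $\varepsilon>0$, $E$ has a $(1+\varepsilon)$-equivalent polyhedral norm with (G). If $E$ satisfies (IV), the new norm satisfies (V).*

Polyhedral norms on separable spaces can be approximated by norms with (IV); see [DFH], [FV] and [DB2, Theorem 6.4]. So the theorem settles the separable case. No such reduction is known in general: it is open whether every polyhedral space has an equivalent norm with (IV), or even with a weaker local finiteness property [DRRS].

Three problems are posed in [DB2] (Problems 6.3, 6.10 and 6.8 in the arXiv numbering).

1. Does every polyhedral space have an equivalent polyhedral norm whose ball is the closed convex hull of its extreme points?
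2. Is $\operatorname{ext}B_E$ countable for every separable polyhedral $E$? More generally, is $\operatorname{card}(\operatorname{ext}B_E)\le\operatorname{dens}E$?
3. Can the ball of an infinite-dimensional polyhedral $L_1$-predual be the closed convex hull of its extreme points?

The recent paper [DRRS] constructs polyhedral norms with many extreme points on *incomplete* spaces of countable dimension. Those examples do not decide these problems.

### New results

**Theorem A.** *Let $E$ be an infinite-dimensional polyhedral space and let $\varepsilon>0$.*

1. *$E$ has a $(3+\varepsilon)$-equivalent polyhedral norm with (G). If $E$ satisfies (V), respectively (VI), the new norm can be chosen to satisfy (V), respectively (VI).*
2. *If $E=Z\oplus_\infty c_0$ with $Z$ infinite-dimensional, then (1) holds with $1+\varepsilon$ in place of $3+\varepsilon$. Moreover, $Z$ keeps its norm and remains $1$-complemented.*
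3. *If the points of $\mathcal B_0(E)$ that are not norm-isolated lie in the closed span of fewer than $\operatorname{dens}E$ vectors, then $E$ has a $(1+\varepsilon)$-equivalent polyhedral norm with (G).*

Part (1) removes $(**)$ and solves the first problem. It also weakens the hypothesis (IV) to (V). Thus, for each of the properties "polyhedral", (VI) and (V), a space has an equivalent norm with that property and (G) if and only if it has an equivalent norm with that property. This cannot extend to (IV), which in infinite dimensions excludes extreme points [FV, Theorem 3.6].

Part (3) contains the first assertion of De Bernardi's theorem, since $(**)$ makes every point of $\mathcal B_0(E)$ isolated. We do not know whether $3+\varepsilon$ can always be replaced by $1+\varepsilon$ in (1).

The other two problems have negative answers.

**Theorem B.** *Let $E$ be an infinite-dimensional polyhedral space and let $\varepsilon>0$.*

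1. *$E$ has a $(1+\varepsilon)$-equivalent polyhedral norm whose ball has a Cantor set of strongly exposed points.*
2. *If $E$ is separable or satisfies (V), this norm can also be required to have (G). For arbitrary $E$, both properties can be obtained with a $(3+\varepsilon)$-equivalent polyhedral norm.*

**Theorem C.** *The unit ball of a polyhedral $L_1$-predual has only finitely many extreme points.*

As in [DB2], we attach pyramids to faces of the ball. Without $(**)$, the normals of these faces may accumulate and the pyramids may interfere with each other. To avoid this, we select a sufficiently large family of normals that is a countable union of uniformly separated sets. We then use the coordinates of a complemented copy of $c_0$ to move these sets apart.

## 2. Preliminaries

Call $x\in S_X$ *$r$-flat with normal $f\in S_{X^*}$* if $\|x+v\|=f(x+v)$ whenever $\|v\|\le r$. Call it *flat* if this holds for some $r>0$. The flat points are the relative interior points of the *true faces* of $B_X$, and they are dense in each true face. Let $\mathcal B_0(X)$ be the set of their normals.

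If $x$ is $r$-flat with normal $f$ and $h\in B_{X^*}$, then $h(x+v)\le f(x+v)$ for $\|v\|\le r$. Hence
$$h(x)\le 1-r\|h-f\|. \tag{2.1}$$
In particular, $D(x)=\{f\}$ and $\mathcal B_0(X)\subset\operatorname{ext}B_{X^*}$.

A *boundary* is a subset of $B_{X^*}$ that meets every $D(x)$.

**Fonf's theorem [F1, F2].** *Let $X$ be infinite-dimensional and polyhedral. Then $\mathcal B_0(X)$ is a boundary, it is contained in every boundary, and its norm-closed convex hull is $B_{X^*}$. Moreover, $\operatorname{dens}X^*=\operatorname{dens}X$, the space $X$ is Asplund, and $X$ contains an isomorphic copy of $c_0$.*

A seminorm is *polyhedral* if on each finite-dimensional subspace it is a maximum of finitely many linear functionals. Finite sums, finite maxima and compositions with linear operators preserve this property.

**A criterion for (V).** A set $\mathcal B\subset B_{X^*}$ has a *gap* at $x\in B_X$ if there is $\delta>0$ such that $f(x)\notin(1-\delta,1)$ for all $f\in\mathcal B$. The set of points of $B_X$ at which $\mathcal B$ has a gap is convex.

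The space $X$ satisfies (V) if and only if some $1$-norming set has a gap at every point of $S_X$. Indeed, gaps pass to the $w^*$-closure, which contains $\operatorname{ext}B_{X^*}$ by Milman's theorem. In particular, (V) passes to subspaces. Also, if a $1$-norming set has a gap at a flat point, then the normal at that point is norm-isolated in $\mathcal B_0(X)$.

**A criterion for (VI).** Call a continuous convex function *locally conical* if, for every $x$, it is affine on $[x,x']$ for all $x'$ near $x$. This property is preserved by finite sums and maxima. By homogeneity, (VI) says that the norm is locally conical. Equivalently,
$$\text{for every }x,\qquad D(x')\subset D(x)\quad\text{for all }x'\text{ near }x. \tag{2.2}$$
To obtain (2.2), use that the norm is affine on $[x,2x'-x]$. The converse is immediate. The space $c_0$ satisfies (VI).

The next lemma is standard.

**Lemma 2.1.** *Let $E$ be infinite-dimensional and polyhedral, and let $\delta>0$. There are operators $J:c_0\to E$ and $T:E\to c_0$ such that $TJ=I$, $\|J\|\le1+\delta$, $\|T\|\le1$, and $Z=\ker T$ is infinite-dimensional. Moreover, $E$ is $(3+2\delta)$-isomorphic to $Z\oplus_\infty c_0$.*

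*Proof.* By Fonf's theorem and James's distortion theorem [J], there is $(w_n)\subset E$ with
$$\|a\|_\infty\le\Big\|\sum a_nw_n\Big\|\le(1+\delta)\|a\|_\infty\qquad(a\in c_0).$$
Extend the coordinate functionals to $w_n^*\in B_{E^*}$. The dual ball of an Asplund space is $w^*$-sequentially compact [D, Chapter XIII], so we may assume that $(w_n^*)$ is $w^*$-convergent. Put
$$Je_n=w_{2n}-w_{2n-1},\qquad Tx=\big(\tfrac12(w_{2n}^*-w_{2n-1}^*)(x)\big)_n .$$
These operators have the stated properties, since $\ker T$ contains every $w_{2n}+w_{2n-1}$.

Let $Q=I-JT$. The map $Sx=(Qx/(2+\delta),Tx)$ is onto $Z\oplus_\infty c_0$ and satisfies $\|Sx\|\le\|x\|\le(3+2\delta)\|Sx\|$. ∎

The first step of the next proof adapts an idea of Veselý used in [DB2, Lemma 3.1].

**Lemma 2.2.** *Let $X$ be infinite-dimensional and polyhedral, let $\kappa=\operatorname{dens}X$, and let $M\subset X^*$ have cardinality less than $\kappa$. There are flat points $x_\alpha$ with normals $f_\alpha$, for $\alpha<\kappa$, such that*
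$$B_X=\overline{\operatorname{conv}}\{x_\alpha:\alpha<\kappa\},\qquad f_\alpha\notin\overline{\operatorname{span}}\big(M\cup\{f_\beta:\beta<\alpha\}\big).$$

*Proof.* Fix $g\in S_{X^*}$ and $0<a<1$. We claim that $g$, together with the normals of the flat points in $\{g>a\}$, spans a norm-dense subspace of $X^*$.

Let $C=B_X\cap\{g\ge a\}$ and take $x_0\in\operatorname{int}C$. Then $U=(C-x_0)\cap(x_0-C)$ is the ball of an equivalent polyhedral norm. Let $v\in\partial U$. Changing the sign of $v$ if necessary, we have $x_0+v\in\partial C$.

If $g(x_0+v)=a$, a multiple of $g$ norms $v$ with respect to $U$. Otherwise $g(x_0+v)>a$ and $x_0+v$ lies in a true face of $B_X$, with normal $f$, say. That face contains flat points in $\{g>a\}$, and $f/(1-f(x_0))$ norms $v$ with respect to $U$. So the span in question contains a boundary for $U$, and it is dense by Fonf's theorem.

Now enumerate as $(g_\alpha,a_\alpha)_{\alpha<\kappa}$ the product of a dense subset of $S_{X^*}$ of cardinality $\kappa$ with $\mathbb Q\cap(0,1)$. At step $\alpha$, the closed span of $M\cup\{g_\alpha\}\cup\{f_\beta:\beta<\alpha\}$ is a proper subspace of $X^*$. Indeed, it is finite-dimensional if $\kappa=\omega$, and has density less than $\kappa$ otherwise. By the claim, there is a flat point $x_\alpha$ with $g_\alpha(x_\alpha)>a_\alpha$ whose normal lies outside this subspace.

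Finally, $\sup_\alpha g(x_\alpha)=1$ for all $g\in S_{X^*}$, so the Hahn–Banach theorem gives the assertion about $B_X$. ∎

## 3. Attaching caps

Let $X$ be polyhedral, and let $A=-A$ be a set of flat points with $\overline{\operatorname{conv}}A=B_X$. Given $0<\eta\le1$ and numbers $\theta_a=\theta_{-a}\in(0,\eta]$, put
$$P=\{(1+\theta_a)a:a\in A\},\qquad K=\overline{\operatorname{conv}}P .$$
Then $B_X\subset K\subset(1+\eta)B_X$. So $K$ is the ball of an equivalent norm $|\cdot|$, whose dual ball is
$$K^\circ=\{h\in B_{X^*}:h(p)\le1\text{ for all }p\in P\}.$$

For $p=(1+\theta_a)a$, write $\theta_p=\theta_a$, let $f_p$ be the normal at $a$, and put
$$W_p=\{h\in B_{X^*}:h(p)>1-2\theta_p\}.$$
If $a$ is $r$-flat, then (2.1) gives
$$f_p\in W_p\subset\{h:\|h-f_p\|<3\theta_p/r\}. \tag{3.1}$$

The following extends the pyramidal decomposition of [DB2, Section 4]. Here a cap may cover infinitely many faces.

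**Proposition 3.1.** *Suppose that the sets $W_p$, $p\in P$, are pairwise disjoint.*

1. *For each $x$ there are $p\in P$ and $t\ge0$ with $|x|=\|x-tp\|+t$. Hence $K=\bigcup_{p\in P}\operatorname{conv}(B_X\cup\{p\})$.*
2. *The norm $|\cdot|$ is polyhedral, and every $p\in P$ is strongly exposed in $K$. In particular, $|\cdot|$ has (G).*
3. *If $g\in S_{X^*}\setminus\bigcup_pW_p$ strongly exposes $x$ in $B_X$, then it strongly exposes $x$ in $K$.*

*Proof.* (1) The set $K_p=\operatorname{conv}(B_X\cup\{p\})$ is closed. Its Minkowski functional is
$$\gamma_p(x)=\min_{t\ge0}(\|x-tp\|+t)=\max\{h(x):h\in B_{X^*},\ h(p)\le1\},$$
and $|x|\le\gamma_p(x)\le\|x\|$.

Take $f\in D(x)$. If $f\in K^\circ$, then $|x|=\|x\|=\gamma_p(x)$ for every $p$. Otherwise $f(p)>1$ for some $p$. Let $h$ attain the maximum above, and choose $h'\in[h,f]$ with $h'(p)=1$. Then $h'\in W_p$, so $h'$ lies in no other $W_q$, and therefore $h'\in K^\circ$. Since $f(x)\ge h(x)$,
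$$|x|\ge h'(x)\ge h(x)=\gamma_p(x).$$
This proves (1), with $p$ depending only on $f$.

(2) Let $Y\subset X$ be finite-dimensional. Finitely many functionals in $B_{X^*}$ suffice to norm all points of $Y$. By the proof of (1), $K\cap Y$ is therefore a union of finitely many sets $K_p\cap Y$. Each of these is a section of the polytope
$$\operatorname{conv}\big((B_X\cap(Y+\mathbb Rp))\cup\{p\}\big).$$
A convex finite union of polytopes is a polytope, so $|\cdot|$ is polyhedral.

For $q\ne p$ we have $f_p\notin W_q$, so $f_p\le1$ on $K_q$. Thus any $x\in K$ with $f_p(x)>1$ has the form $\lambda p+(1-\lambda)b$ with $b\in B_X$ and $\lambda\in[0,1]$. For such $x$,
$$f_p(p)-f_p(x)\ge(1-\lambda)\theta_p\ge\tfrac13\theta_p\|p-x\|.$$
Hence $f_p$ strongly exposes $p$.

(3) Write $x'\in K$ as $\lambda p+(1-\lambda)b$. Then
$$1-g(x')\ge2\lambda\theta_p\ge2\operatorname{dist}(x',B_X).$$
So $g\le1$ on $K$, and any maximizing sequence for $g$ in $K$ is asymptotic to one in $B_X$. It therefore converges to $x$. ∎

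**Proof of Theorem A(3).** Apply Lemma 2.2 with a set $M$ whose closed span contains all non-isolated points of $\mathcal B_0(E)$. The normals $\pm f_\alpha$ are distinct, and each is isolated in $\mathcal B_0(E)$. Take $A=\{\pm x_\alpha\}$.

By (3.1), we can choose $\theta_a\le\min\{\varepsilon,1\}$ so small that $W_p$ lies in the open ball about $f_p$ of radius $\frac12\operatorname{dist}(f_p,\mathcal B_0(E)\setminus\{f_p\})$. These balls are pairwise disjoint, so Proposition 3.1 applies. ∎

**Remark 3.2.** In this proof, the diameters of all the $W_p$ can be made smaller than any prescribed positive number.

## 4. Proof of Theorem A(1) and A(2)

Polyhedrality, (V) and (VI) pass to subspaces. By Lemma 2.1, it is therefore enough to prove A(2).

### 4.1. The construction

Let $Z$ be infinite-dimensional and polyhedral. Fix $0<\eta\le\frac12$ with $(1+\eta)^2\le1+\varepsilon$. Let $X$ be $Z\oplus c_0$ with the polyhedral norm
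$$N(z,y)=\max\{\|z\|,\ \eta\|z\|+\|y\|_\infty\}.$$
It is $(1+\eta)$-equivalent to the norm of $Z\oplus_\infty c_0$, and it has the boundary
$$\mathcal B=\{(f,0),\ (\eta f,\pm e_n^*):f\in\mathcal B_0(Z),\ n\in\mathbb N\}.$$

Apply Lemma 2.2 to $Z$, with $M=\emptyset$, obtaining flat points $z_\alpha$ with normals $f_\alpha$. Let $I_k$ be the set of those $\alpha$ for which $z_\alpha$ is $(1/k)$-flat and
$$\|f_\alpha-f_\beta\|\ge1/k\quad\text{for all }\beta<\alpha.$$
If $Z$ satisfies (V), then $\mathcal B_0(Z)$ is discrete, and we also require $\|f_\alpha-f\|\ge1/k$ for all $f\in\mathcal B_0(Z)\setminus\{f_\alpha\}$. In either case, every $\alpha$ belongs to some $I_k$.

Consider the countably many triples $(k,s,v)$, where $k\in\mathbb N$, $s\in\mathbb Q\cap(0,1)$, and $v$ is a finitely supported rational sequence with $\|v\|_\infty<1-\eta s$. List them as $(k_n,s_n,v_n)_{n\ge1}$ so that each triple occurs infinitely often and $v_n$ is supported in $\{1,\dots,n-1\}$. The last condition can be arranged by inserting triples with $v=0$. Put
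$$a_{n,\alpha}=\big(s_nz_\alpha,\ v_n+(1-\eta s_n)e_n\big),\qquad A=\{\pm a_{n,\alpha}:n\in\mathbb N,\ \alpha\in I_{k_n}\}.$$
We call $n$ the *level* of $\pm a_{n,\alpha}$.

*Flatness.* By the formula for $N$, the point $a_{n,\alpha}$ is $r_n$-flat with normal $(\eta f_\alpha,e_n^*)$, where
$$r_n=\min\Big\{\frac{s_n}{k_n},\ \frac{1-\eta s_n-\|v_n\|_\infty}{2},\ \frac{1-s_n}{2}\Big\}.$$
The three bounds ensure, respectively, that $\|z\|=f_\alpha(z)$, that $\|y\|_\infty=y(n)$, and that the second term in $N$ dominates.

*Generation.* Fix a triple $(k,s,v)$ and $\alpha\in I_k$. Along the occurrences of this triple, $a_{n,\alpha}\to(sz_\alpha,v)$ weakly. Since $k$ and $\alpha$ are arbitrary, $\overline{\operatorname{conv}}A$ contains $sB_Z\times\{v\}$ for every admissible pair $(s,v)$. The union of these sets is dense in $B_X$. Hence $\overline{\operatorname{conv}}A=B_X$.

*Separation.* Evaluation at $(0,e_n)$ shows that $(\eta f_\alpha,e_n^*)$ has distance at least $1$ from each member of $\mathcal B$ whose second component is not $e_n^*$. Evaluation on $Z\times\{0\}$ shows that its distance from $(\eta f,e_n^*)$ is at least $\eta\|f-f_\alpha\|$.

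So the normal at a point of level $n$ has distance at least $d_n=\eta/k_n$ from the normal at any other point of $A$. If $Z$ satisfies (V), it has distance at least $d_n$ from every other member of $\mathcal B$.

Choose $\theta_n\in(0,\eta]$ with
$$3\theta_n/r_n\le\min\{d_n/2,\ 1/n\}.$$
Use the height $\theta_n$ for all points of level $n$, and form $P$, $K$ and $|\cdot|$ as in Section 3. Points of $P$ inherit their levels from $A$.

By (3.1), the sets $W_p$ are pairwise disjoint. Proposition 3.1 shows that $|\cdot|$ is polyhedral and has (G). It is $(1+\eta)^2$-equivalent to the norm of $Z\oplus_\infty c_0$.

For $f\in B_{Z^*}$, the functional $(f,0)$ has distance at least $1$ from every $f_p$. It lies in no $W_p$, so it belongs to $K^\circ$. Therefore $|(z,y)|\ge\|z\|=|(z,0)|$. Thus $Z$ keeps its norm and is $1$-complemented.

It remains to check that (V) and (VI) are preserved. We shall use the estimate
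$$f_p(x)\le\eta N(x)+|y(n)|\qquad\big(x=(z,y),\ p\text{ of level }n\big). \tag{4.1}$$

### 4.2. Preservation of (V)

Assume that $Z$ satisfies (V).

First, $\mathcal B$ has a gap at every $(z,y)\in B_X$. Indeed, the set $\{f(z):f\in\mathcal B_0(Z)\}$ has an isolated maximum. For all but finitely many $n$, all the numbers $\eta f(z)\pm y(n)$ are at most $3/4$. The remaining values of members of $\mathcal B$ at $(z,y)$ form finitely many sets, each with an isolated maximum that is at most $1$.

By our choices, $W_p\cap\mathcal B=\{f_p\}$. For $f\in\mathcal B\setminus\{f_p\}$, define
$$g_{p,f}=(1-\lambda)f_p+\lambda f,\qquad \lambda=\frac{\theta_p}{1+\theta_p-f(p)}\in\Big[\frac{\theta_p}{4},\frac13\Big].$$
Then $g_{p,f}(p)=1$, so $g_{p,f}\in W_p$ and hence $g_{p,f}\in K^\circ$. Let $\mathcal C\subset K^\circ$ consist of all the $g_{p,f}$ and all members of $\mathcal B\setminus\{f_p:p\in P\}$.

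*The set $\mathcal C$ is $1$-norming for $|\cdot|$.* Given $x$, some member of $\mathcal B$ takes the value $N(x)\ge|x|$ at $x$. If this member belongs to $\mathcal C$, we are done. Otherwise it is some $f_p$. Consider the continuous functions
$$\psi(t)=f_p(x-tp)+t=N(x)-\theta_pt,\qquad \varphi(t)=\sup_{f\in\mathcal B\setminus\{f_p\}}f(x-tp)+t .$$
We have $\varphi(0)\le\psi(0)$, the function $\varphi$ is increasing, and $\psi(t)\to-\infty$. So for some $t\ge0$,
$$\varphi(t)=\psi(t)=N(x-tp)+t\ge|x|.$$
Now $g_{p,f}(x)=g_{p,f}(x-tp)+t$ lies between $f(x-tp)+t$ and $\psi(t)$. Hence $\sup_f g_{p,f}(x)\ge\varphi(t)\ge|x|$.

*The set $\mathcal C$ has a gap at every point of $K$.* By Proposition 3.1(1) and convexity, it suffices to consider points of $P$ and of $B_X$.

Let $q\in P$. Each member of $\mathcal C$ either equals $1$ at $q$ or lies outside $W_q$. In the latter case its value at $q$ is at most $1-2\theta_q$.

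Let $b\in B_X$, and let $\delta$ be a gap for $\mathcal B$ at $b$. By (4.1), the points $p$ with $f_p(b)=1$ belong to finitely many levels. Their heights are therefore bounded below by some $\theta>0$. There are three cases:

- If $f_p(b)<1$, then $g_{p,f}(b)\le1-2\delta/3$.
- If $f_p(b)=1>f(b)$, then $g_{p,f}(b)\le1-\theta\delta/4$.
- If $f_p(b)=f(b)=1$, then $g_{p,f}(b)=1$.

Thus $\mathcal C$ has a gap at $b$, and $|\cdot|$ satisfies (V).

### 4.3. Preservation of (VI)

Assume that $Z$ satisfies (VI). Then $N$ is locally conical, so its duality map $D_N$ satisfies (2.2). Let $D_K$ be the duality map of $|\cdot|$.

Suppose that (2.2) fails for $D_K$. Then there are $x_j\to x\ne0$ and $h_j\in D_K(x_j)\setminus D_K(x)$. By Proposition 3.1(1), write
$$|x_j|=N(x_j-t_jp_j)+t_j,\qquad t_j\ge0,\ p_j\in P.$$
Since $h_j\in B_{X^*}$ and $h_j(p_j)\le1$, it follows that
$$h_j\in D_N(x_j-t_jp_j),\qquad t_jh_j(p_j)=t_j .$$
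Passing to a subsequence, assume that $t_j\to t$.

If $t=0$, then eventually $h_j\in D_N(x)$. Hence $h_j(x)=N(x)\ge|x|$, contradicting $h_j\notin D_K(x)$.

So $t>0$, and we may assume that $h_j(p_j)=1$ for all $j$. After passing to a further subsequence, one of the following holds.

- *All $p_j$ equal one point $p$.* Then eventually $h_j\in D_N(x-tp)$. So $h_j(x)=N(x-tp)+t\ge|x|$, a contradiction.
- *The $p_j$ are distinct and have the same level $n$.* Fix $f\in D_N(x)$. It lies in at most one $W_p$, so eventually $|x_j|\ge f(x_j-t_jp_j)+t_j\ge f(x_j)+2\theta_nt_j$. In the limit, $|x|>N(x)$, a contradiction.
- *The levels of the $p_j$ tend to infinity.* Since $h_j\in W_{p_j}$, we have $\|h_j-f_{p_j}\|\to0$. By (4.1), $|x|=\lim h_j(x)\le\eta N(x)$. This contradicts $|x|\ge N(x)/(1+\eta)$.

Hence $|\cdot|$ satisfies (VI). This completes the proof of Theorem A. ∎

## 5. A Cantor set of strongly exposed points

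### 5.1. An explicit norm on $c_0$

We arrange that every $w^*$-limit of the defining functionals is a strict average of a separating family of them. A similar mechanism occurs in the polyhedral hyperplane of $c$ studied in [CMPV].

Let $u_n=2^{1-n}$ and $u=(u_n)\in c_0$. Define nonnegative functionals on $c_0$ by $m_0=0$ and
$$\ell_n=(1-u_n)m_{n-1}+e_n^*,\qquad m_n=(1-u_n)m_{n-1}+u_n\ell_n .$$
By induction, $\ell_n(u)=m_n(u)=1$ for $n\ge1$. The functional $\ell_n$ is supported in $\{1,\dots,n\}$ and $\ell_n(e_n)=1$. So the $\ell_n$ separate points.

The identity $m_n=(1-u_n^2)m_{n-1}+u_ne_n^*$ shows that $\|m_n\|_1\le2$ and that $m_n$ converges in norm to some $m$, with $0\le m(e_k)\le3/4$ for all $k$. Unwinding the recursion and using dominated convergence, we get
$$m=\sum_{k\ge1}\alpha_k\ell_k,\qquad \alpha_k=u_k\prod_{j>k}(1-u_j)>0,\qquad\sum_k\alpha_k=1. \tag{5.1}$$
Also,
$$\rho_n:=\|\ell_n-e_n^*-m\|_1\to0. \tag{5.2}$$

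For $\sigma\in\{-1,1\}^{\mathbb N}$, put $\ell_n^\sigma(y)=\ell_n(\sigma y)$ and $m^\sigma(y)=m(\sigma y)$. Let $\mathcal L$ be the set of all $\ell_n^\sigma$. For each $n$ there are only finitely many of them. Writing $\tilde y=(|y(k)|)_k$, define
$$\nu(y)=\sup_n\ell_n(\tilde y)=\sup_{\ell\in\mathcal L}\ell(y).$$
This norm is invariant under changes of signs, and $\|y\|_\infty\le\nu(y)\le3\|y\|_\infty$.

**Proposition 5.1.**

1. *The norm $\nu$ is polyhedral.*
2. *For every $\sigma$, the functional $m^\sigma$ strongly exposes $\sigma u$ in the unit ball of $\nu$.*
3. *If $y$ is not a multiple of any $\sigma u$, then $\nu(y)$ is an isolated maximum of $\{\ell(y):\ell\in\mathcal L\}$.*

*Proof.* (1) By Klee's theorem [K], it suffices to consider a two-dimensional subspace $Y$ of $(c_0,\nu)$. Put $L=\{\ell|_Y:\ell\in\mathcal L\}$ and $M=\{m^\sigma|_Y\}_\sigma$. The set $M$ is compact. By (5.2) and the fact that $e_n^*|_Y\to0$, it contains all accumulation points of $L$. Hence $B_{Y^*}=\operatorname{conv}(L\cup M)$.

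No point of $M$ is extreme in $B_{Y^*}$. Otherwise (5.1) would give $\ell_n^\sigma|_Y=m^\sigma|_Y$ for some $\sigma$ and all $n$. This is impossible, because the $\ell_n^\sigma$ separate the points of $Y$.

The set of extreme points of a planar compact convex set is closed. So $\operatorname{ext}B_{Y^*}$ is a compact subset of $L$ without accumulation points, and is therefore finite.

(2) By symmetry, take $\sigma=(1,1,\dots)$. We have $m\le\nu$ and $m(u)=\nu(u)=1$. Suppose that $\nu(y_j)\le1$ and $m(y_j)\to1$. By (5.1), $\ell_n(y_j)\to1=\ell_n(u)$ for each $n$. Hence $y_j\to u$ coordinatewise. Moreover, $\ell_n(\tilde y_j)\le1$ and (5.2) give
$$|y_j(n)|\le1-m(y_j)+\rho_n\qquad\text{for all }j,n.$$
This controls the tails uniformly, so $y_j\to u$ in norm.

(3) If $m(\tilde y)=\nu(y)$, then (5.1) gives $\ell_n(\tilde y)=\nu(y)$ for all $n$, and so $\tilde y=\nu(y)u$. Under our assumption, therefore, $\lim_n\ell_n(\tilde y)=m(\tilde y)<\nu(y)$. Only finitely many members of $\mathcal L$ exceed $\frac12(m(\tilde y)+\nu(y))$ at $y$. ∎

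The separable space $(c_0,\nu)$ already answers both parts of the second problem negatively.

### 5.2. Proof of Theorem B

(1) Take $J$ and $T$ from Lemma 2.1 with $\|J\|\le2$, and put $Q=I-JT$. For $\delta>0$, define
$$\|x\|'=\|x\|+\delta\|Qx\|+\delta\nu(Tx).$$
This is a polyhedral norm, and $\|x\|\le\|x\|'\le(1+6\delta)\|x\|$.

Fix $\sigma$. Put $x_\sigma=J(\sigma u)$, choose $f\in D(x_\sigma)$ for the original norm, and let $g=f+\delta\, m^\sigma\circ T$. Then
$$\|x\|'-g(x)=\big(\|x\|-f(x)\big)+\delta\|Qx\|+\delta\big(\nu(Tx)-m^\sigma(Tx)\big).$$
All three terms are nonnegative and vanish at $x_\sigma$.

Suppose that $\|x_j\|'\le1$ and $g(x_j)\to1$. Then $Qx_j\to0$ and $\nu(Tx_j)-m^\sigma(Tx_j)\to0$. Along any subsequence on which $\nu(Tx_j)$ converges, say to $t$, Proposition 5.1(2) gives $Tx_j\to t\sigma u$. Hence $x_j\to tx_\sigma$ along that subsequence, and necessarily $t=1/\|x_\sigma\|'$.

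So $g$ strongly exposes $x_\sigma/\|x_\sigma\|'$. The map $\sigma\mapsto x_\sigma/\|x_\sigma\|'$ is continuous and injective, and its range is the required Cantor set.

(2) Suppose first that $E$ satisfies (V). We show that the minimal boundary of $\|\cdot\|'$ is discrete.

Let $x$ be a flat point of $\|\cdot\|'$. Each of the three convex summands of this norm is affine near $x$. Since $T$ is open, $\nu$ is affine near $Tx$. By Proposition 5.1(2), $Tx$ is not a multiple of any $\sigma u$. By Proposition 5.1(3) and (V), the $1$-norming set
$$\{f+\delta\, h\circ Q+\delta\,\ell\circ T:\ f,h\in\operatorname{ext}B_{E^*},\ \ell\in\mathcal L\}$$
has a gap at $x$. Hence the normal at $x$ is isolated.

We may thus apply the proof of Theorem A(3) to $\|\cdot\|'$. We check that the Cantor set survives. By (5.1), each exposing functional $g$ from part (1) can be written as
$$g=\sum_n\alpha_ng_n,\qquad g_n=f+\delta\,\ell_n^\sigma\circ T,$$
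where every $g_n$ is in the dual unit ball of $\|\cdot\|'$. Evaluation at $Je_n$ shows that the distance from $g_n$ to $g$ in the dual norm is at least $c=\delta/(8(1+6\delta))$.

By Remark 3.2, arrange that every $W_p$ has diameter less than $c$. If $g\in W_p$, then some $g_n$ is in $W_p$, which is impossible. By Proposition 3.1(3), all points of the Cantor set remain strongly exposed in the new ball. The new norm is polyhedral, has (G), and can be taken arbitrarily close to the original one.

If $E$ is separable, first approximate its norm by one with (IV), as recalled in the introduction, and apply the case just proved.

For general $E$, use Lemma 2.1 and the isometry
$$Z\oplus_\infty c_0\cong(Z\oplus_\infty c_0)\oplus_\infty c_0 .$$
Renorm the first summand by Theorem A(2) and the second by the case just proved, both with constants close to $1$. The $\ell_\infty$-sum of the new spaces is polyhedral. A pair of strongly exposed points is strongly exposed in the product of the two balls. So the sum has (G) and a Cantor set of strongly exposed points. ∎

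## 6. Proof of Theorem C

Let $E$ be a polyhedral $L_1$-predual. We use Lindenstrauss's theorem [L1] that in an $L_1$-predual every finite family of pairwise intersecting closed balls has a common point.

We first recall why $|f(u)|=1$ for all $u\in\operatorname{ext}B_E$ and $f\in\mathcal B_0(E)$. Let $x$ be a flat point with normal $f$. Suppose that $\|x+u\|<2$ and $\|x-u\|<2$. Then, for small $\delta>0$, the balls $B(u,1)$, $B(-u,1)$ and $B(x,1-\delta)$ intersect pairwise. Since $u$ is extreme, the first two meet only at $0$, which is not in the third. This is a contradiction. So $\|x\pm u\|=2$ for one choice of sign, and $D(x)=\{f\}$ gives $|f(u)|=1$.

Suppose now that an extreme point $u$ exists, and put $\Omega=\{f\in\mathcal B_0(E):f(u)=1\}$. Since $\mathcal B_0(E)=\Omega\cup(-\Omega)$, we may regard $E$ as a closed subspace of $\ell_\infty(\Omega)$ with $u=\mathbf 1$. Every extreme point of $B_E$ then has the form $2\cdot\mathbf 1_A-\mathbf 1$, where $A$ belongs to
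$$\mathcal A=\{A\subset\Omega:\mathbf 1_A\in E\}.$$

The family $\mathcal A$ is closed under complements. For $A,A'\in\mathcal A$, the four balls of radius $1$ with centres
$$\mathbf 1,\qquad \mathbf 1_A+\mathbf 1_{A'},\qquad \mathbf 1_A-\mathbf 1,\qquad \mathbf 1_{A'}-\mathbf 1$$
intersect pairwise. A common point $w\in E$ satisfies
$$\max\{0,\mathbf 1_A+\mathbf 1_{A'}-\mathbf 1\}\le w\le\min\{\mathbf 1_A,\mathbf 1_{A'}\},$$
so $w=\mathbf 1_{A\cap A'}$. Thus $\mathcal A$ is an algebra of sets.

If $\mathcal A$ were infinite, it would contain pairwise disjoint nonempty sets $A_1,A_2,\dots$. The vectors
$$y=\mathbf 1+\sum_n\big(\cos\tfrac1n-1\big)\mathbf 1_{A_n},\qquad z=\sum_n\sin\tfrac1n\,\mathbf 1_{A_n}$$
would belong to $E$ and satisfy $\|ay+bz\|=\sup_n|a\cos\frac1n+b\sin\frac1n|$. The dual ball of their span would then have infinitely many extreme points, contradicting polyhedrality. Hence $\mathcal A$ is finite, and so is $\operatorname{ext}B_E$. ∎

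## References

[ABC] L. Antunes, K. Beanland, H. V. Chu, *On the geometry of higher order Schreier spaces*, Illinois J. Math. 65 (2021), 47–69.

[CMPV] E. Casini, E. Miglierina, Ł. Piasecki, L. Veselý, *Rethinking polyhedrality for Lindenstrauss spaces*, Israel J. Math. 216 (2016), 355–369.

[DB1] C. A. De Bernardi, *Extreme points in polyhedral Banach spaces*, Israel J. Math. 220 (2017), 547–557.

[DB2] C. A. De Bernardi, *Unit balls of polyhedral Banach spaces with many extreme points*, Studia Math. 275 (2024), 175–196; arXiv:2303.10023.

[DRRS] C. A. De Bernardi, H. del Río, T. Russo, J. Somaglia, *Polyhedral normed spaces: the structural theorem and locally finite tilings*, arXiv:2609.29279.

[DFH] R. Deville, V. P. Fonf, P. Hájek, *Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces*, Israel J. Math. 105 (1998), 139–154.

[D] J. Diestel, *Sequences and Series in Banach Spaces*, Springer, 1984.

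[F1] V. P. Fonf, *Polyhedral Banach spaces*, Math. Notes 30 (1981), 809–813.

[F2] V. P. Fonf, *On the boundary of a polyhedral Banach space*, Extracta Math. 15 (2000), 145–154.

[FV] V. P. Fonf, L. Veselý, *Infinite-dimensional polyhedrality*, Canad. J. Math. 56 (2004), 472–494.

[J] R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964), 542–550.

[K] V. Klee, *Some characterizations of convex polyhedra*, Acta Math. 102 (1959), 79–107.

[L1] J. Lindenstrauss, *Extension of compact operators*, Mem. Amer. Math. Soc. 48 (1964).

[L2] J. Lindenstrauss, *Notes on Klee's paper "Polyhedral sections of convex bodies"*, Israel J. Math. 4 (1966), 235–242.
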